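# A short proof of van Diejen's theorem on multivariable Askey–Wilson, Wilson, continuous Hahn and Jacobi polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Van Diejen [D3] proved four properties of the multivariable Askey–Wilson (AW), Wilson (W), continuous Hahn (cH) and Jacobi (Jac) polynomials:

- (A) a system of $n$ difference or differential equations;
- (B) orthogonality;
- (C) a system of $n$ explicit recurrence relations;
- (D) a product formula for the norms.

He quotes the AW case from earlier work and takes limits. Outside the Jacobi case, his proof of (C) and (D) needs a self-duality condition on the parameters.

**Previous proofs.** In the AW case, Koornwinder [K] proved (B) and the first equation of (A). Van Diejen [D1] obtained the higher equations by cancelling residues. He then proved (C) and (D) for self-dual parameters [D2], adapting Koornwinder's induction for Macdonald polynomials [M, VI.6].

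Sahi [Sa] removed the self-duality condition using the double affine Hecke algebra; see also Stokman [St]. Other approaches use Baker–Akhiezer functions (Chalykh [C]) or interpolation polynomials (Rains [R1]). The Jacobi norms are due to Opdam [O], and Groenevelt [G] treats the Wilson case with a degenerate Hecke algebra.

The shortest proof I know of the general AW evaluation and norm formulas is Rains's [R2]. It combines half-step difference operators with integral operators built on Gustafson's multiple beta integral. To obtain (A) and (C) by that route, one must still add [D1] and [D2].

**What is new.** The formulas are known, and the contribution is a short self-contained proof of all of (A)–(D), for all four families, with no self-duality condition. There are three simplifications.

1. Each of van Diejen's operators factors as $D_r=\sum_{|I|=r}A_IB_I$, where $A_I$ and $B_I$ are half-step operators in a subset $I$ of the variables. This replaces the residue calculus, and it displays both the eigenvalues and the symmetry of $D_r$. For $r=n$ the factors are Rains's raising and lowering operators [R2]. I have not found the identity for general $r$ in the literature.
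2. Without self-duality, Koornwinder's induction lacks one scalar at each step. One contiguous relation from [R2] shows that this scalar is independent of a parameter, so it can be computed at a self-dual point. This replaces the Hecke algebra or the integral operators.
3. A triangular recursion for the moments carries the inner product to the limit. The orthogonality and norms of the other three families then need no separate proofs.

No property of the polynomials and no integral evaluation is quoted. The main tools are Cauchy's theorem, divisibility of alternating polynomials, and linear algebra.

## 2. Statement

### The polynomials

Let $\Lambda=\{\lambda\in\mathbb Z^n:\lambda_1\ge\dots\ge\lambda_n\ge0\}$, $|\lambda|=\sum\lambda_j$, and $\omega_r=e_1+\dots+e_r$. On $\mathbb Z^n$, write $\mu\le\lambda$ if $\mu_1+\dots+\mu_k\le\lambda_1+\dots+\lambda_k$ for all $k$.

Put $[z]=z+z^{-1}$ and $(u_1,\dots,u_m)_\infty=\prod_s\prod_{l\ge0}(1-u_sq^l)$. Inside $(\cdot)_\infty$ or $\Gamma(\cdot)$, the symbol $\pm$ means a product over all choices of signs. With $\alpha>0$ and $z_j=e^{i\alpha x_j}$, the weights are

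$$\Delta^{\rm AW}=\prod_{j<k}\frac{(z_j^{\pm1}z_k^{\pm1})_\infty}{(tz_j^{\pm1}z_k^{\pm1})_\infty}\prod_j\frac{(z_j^{\pm2})_\infty}{(az_j^{\pm1},bz_j^{\pm1},cz_j^{\pm1},dz_j^{\pm1})_\infty},$$

$$\Delta^{\rm W}=\prod_{j<k}\frac{\Gamma(\nu\pm ix_j\pm ix_k)}{\Gamma(\pm ix_j\pm ix_k)}\prod_j\frac{\prod_{s=0}^3\Gamma(\nu_s\pm ix_j)}{\Gamma(\pm2ix_j)},$$

$$\Delta^{\rm cH}=\prod_{j<k}\frac{\Gamma(\nu\pm i(x_j-x_k))}{\Gamma(\pm i(x_j-x_k))}\prod_j\Gamma(\nu_0+ix_j)\Gamma(\nu_1+ix_j)\Gamma(\nu_2-ix_j)\Gamma(\nu_3-ix_j),$$

$$\Delta^{\rm Jac}=\prod_{j<k}\Big|\sin\tfrac{\alpha(x_j+x_k)}2\sin\tfrac{\alpha(x_j-x_k)}2\Big|^{2\nu}\prod_j\big|\sin\tfrac{\alpha x_j}2\big|^{2\nu_0}\big|\cos\tfrac{\alpha x_j}2\big|^{2\nu_1}.$$

The *admissible* parameters are as follows.

- AW: $0<q<1$ and $-1<t\le1$. The numbers $a,b,c,d$ have modulus at most $1$, are real or occur in conjugate pairs, and no two have product $1$. (The range in [D3] also lists $t=-1$, but there the integrals diverge for $n\ge2$.)
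- W: $\nu\ge0$ and $\operatorname{Re}\nu_s>0$, with the $\nu_s$ real or in conjugate pairs.
- cH: $\nu\ge0$, $\operatorname{Re}\nu_s>0$, $\nu_2=\bar\nu_0$ and $\nu_3=\bar\nu_1$.
- Jac: $\nu\ge0$ and $\nu_0,\nu_1>-1/2$.

Let $\langle f,g\rangle=\int fg\,\Delta\,dx$, taken over $[-\pi/\alpha,\pi/\alpha]^n$ (AW, Jac) or $\mathbb R^n$ (W, cH). Let $m_\lambda$ be the monomial symmetric polynomial in the variables $[z_j]$ (AW, Jac), $x_j^2$ (W), or $x_j$ (cH). Define $p_\lambda$ by

$$p_\lambda=m_\lambda+\text{lower terms},\qquad \langle p_\lambda,m_\mu\rangle=0\quad(\mu<\lambda).$$

Here "lower terms" means a combination of the $m_\mu$ with $\mu<\lambda$. The $p_\lambda$ are real.

### The coefficients

For vectors $X,Y$ of length $n$, put

$$E_r(X;Y)=\text{coefficient of }T^r\text{ in }\frac{\prod_{j=1}^n(1+TX_j)}{\prod_{j=r}^n(1+TY_j)}=\sum_{j_1<\dots<j_r}\ \prod_{k=1}^r(X_{j_k}-Y_{j_k+r-k}).\tag{1}$$

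The first expression is van Diejen's; for the product form, compare [KNS]. They agree because both give $E_0=1$ and $E_{n+1}=0$, and both satisfy
$$E_r(X;Y)=(X_1-Y_r)E_{r-1}(\tilde X;\tilde Y)+E_r(\tilde X;\tilde Y),$$
where a tilde deletes the first entry.

**The AW case.** Fix square roots $t^{1/2}$ and $\hat a=(abcd/q)^{1/2}$, and put $(\hat b,\hat c,\hat d)=(ab,ac,ad)/\hat a$. A hat on an expression interchanges $(a,b,c,d)$ with $(\hat a,\hat b,\hat c,\hat d)$. Set

$$v(y)=t^{-1/2}\frac{1-ty}{1-y},\qquad w(y)=\frac{(1-ay)(1-by)(1-cy)(1-dy)}{\hat a\,(1-y^2)(1-qy^2)}.$$

Let $N=\{1,\dots,n\}$. For $\varepsilon\in\{0,1,-1\}^n$ with support $J\subset K\subset N$, write $y_j=z_j^{\varepsilon_j}$ and

$$V^\pm_{\varepsilon,K}=\prod_{j\in J}w(y_j)\prod_{\substack{j,k\in J\\ j<k}}v(y_jy_k)\,v\big((qy_jy_k)^{\pm1}\big)\prod_{\substack{j\in J\\ k\in K\setminus J}}v(y_jz_k)\,v(y_j/z_k).$$

Van Diejen's operators are

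$$D_rf(z)=\sum_\varepsilon C_{r,\varepsilon}(z)f(q^\varepsilon z),\qquad C_{r,\varepsilon}=(-1)^{r-|J|}\,V^+_{\varepsilon,N}\sum_\delta V^-_{\delta,N\setminus J}.\tag{2}$$

Here $|J|\le r$, and $\delta\in\{0,1,-1\}^n$ runs over the vectors whose support consists of $r-|J|$ elements of $N\setminus J$.

Applying $[\,\cdot\,]$ entrywise, put

$$\zeta_\lambda=(at^{n-j}q^{\lambda_j})_{j\in N},\qquad F_r(z)=E_r([z];[\zeta_0]),\qquad E_{r,\lambda}=\hat F_r(\hat\zeta_\lambda),\qquad\gamma=1.$$

For a function $f$, let $f_m^+(y)=\prod_{l=0}^{m-1}f(q^ly)$ and $f_m^-(y)=\prod_{l=1}^mf(1/(q^ly))$. Define

$$G^\pm_\lambda=\prod_jw^\pm_{\lambda_j}(z_j)\prod_{j<k}v^\pm_{\lambda_j+\lambda_k}(z_jz_k)\,v^\pm_{\lambda_j-\lambda_k}(z_j/z_k)\ \Big|_{z=\zeta_0}.$$

Directly from the definitions,

$$G^+_{\lambda+\omega_r}=C_{r,\omega_r}(\zeta_\lambda)\,G^+_\lambda,\qquad G^-_{\lambda+\omega_r}=C_{r,-\omega_r}(\zeta_{\lambda+\omega_r})\,G^-_\lambda.\tag{3}$$

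**The other families.** The same formulas are read additively with a step $\eta$: products of arguments become sums, inverses become negatives, $z_j$ becomes $x_j$, and $q$ becomes $\eta$.

For W and cH, let $\hat\nu_0=(\nu_0+\nu_1+\nu_2+\nu_3-1)/2$ and $\hat\nu_s=\nu_0+\nu_s-\hat\nu_0$ for $s\ge1$. For Jac, let $\hat\nu_0=(\nu_0+\nu_1)/2$ and $\hat\nu_1=(\nu_0-\nu_1+1)/2$. Put

$$\rho_j=(n-j)\nu+\hat\nu_0,\qquad\hat\rho_j=(n-j)\nu+\nu_0,\qquad E_{r,\lambda}=E_r\big((\rho+\lambda)^2;\rho^2\big).$$

To define $\hat C_{r,\varepsilon}(\hat\zeta_\lambda)$ and $\hat G^\pm_\lambda$, use

$$\eta=1,\qquad\hat\zeta_\lambda=\rho+\lambda,\qquad\hat v(y)=1+\frac\nu y,\qquad\hat w(y)=\frac{\prod_{s\in\Sigma}(y+\hat\nu_s)}{2y(2y+1)}.$$

The remaining data are:

| | $\Sigma$ | $F_r$ | $\gamma$ |
|---|---|---|---|
| W | $\{0,1,2,3\}$ | $E_r(-x^2;\hat\rho^2)$ | $-1$ |
| cH | $\{0,2,3\}$ | $E_r(-ix;\hat\rho)$ | $i$ |
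| Jac | $\{0,1\}$ | $E_r(-\sin^2(\alpha x/2);0)$ | $4$ |

The operators $D_r$ are as follows.

- W: use (2) with $\eta=i$, $v(y)=1+i\nu/y$, and $w(y)=\prod_s(y+i\nu_s)/(2iy(2iy-1))$.
- cH: use the same $\eta$ and $v$, but omit every factor $v$ in which $x_j$ and $x_k$ have the same sign. Replace $w(x_j)$ by $(\nu_2-ix_j)(\nu_3-ix_j)$, and $w(-x_j)$ by $(\nu_0+ix_j)(\nu_1+ix_j)$.
- Jac: $D_r=\lim_{q\to1}(1-q)^{-2r}D_r^{\rm AW}$ under the substitution in §5. We prove there that this limit is a differential operator with principal part $(-\alpha^{-2})^r\sum_{|I|=r}\prod_{j\in I}\partial_j^2$.

### The theorem

**Theorem.** *For each family, all admissible parameters, $\lambda,\mu\in\Lambda$ and $1\le r\le n$, put $P_\lambda=p_\lambda/(\gamma^{|\lambda|}\hat G^+_\lambda)$. Then*

$$D_rp_\lambda=E_{r,\lambda}\,p_\lambda,\tag{A}$$

$$\langle p_\lambda,p_\mu\rangle=0\quad(\lambda\ne\mu),\tag{B}$$

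$$F_r\,P_\lambda=\sum_{\varepsilon:\ \lambda+\varepsilon\in\Lambda}\hat C_{r,\varepsilon}(\hat\zeta_\lambda)\,P_{\lambda+\varepsilon},\tag{C}$$

$$\langle p_\lambda,p_\lambda\rangle/\langle1,1\rangle=\gamma^{2|\lambda|}\,\hat G^+_\lambda\,\hat G^-_\lambda.\tag{D}$$

In the notation of [D3], $\hat G^\pm_\lambda=\hat\Delta_\pm(\rho+\lambda)/\hat\Delta_\pm(\rho)$. The one exception is that for cH our $\hat G^-_\lambda$ has an extra sign $(-1)^{|\lambda|}$, which $\gamma^{2|\lambda|}$ cancels.

Call the parameters *generic* if they are algebraically independent over $\mathbb Q$. Generic parameters are dense among the admissible ones. Inner products, and hence the $p_\lambda$, depend continuously on the parameters by dominated convergence. (At the AW boundary, use $|1-z|\le2|1-sz|$ for $|z|=1$ and $0\le s\le1$.)

So for each family it suffices to treat generic parameters. At parameter values where a displayed denominator vanishes, an identity is understood as a limit, after clearing denominators if necessary.

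## 3. The AW difference equations and orthogonality

For $I\subset N$, let $\mathcal W_I$ be the group generated by permutations and inversions of the $z_j$ with $j\in I$. The $m_\lambda$ form a basis of the $\mathcal W_N$-invariant Laurent polynomials.

For a function $\phi(y)$, which may also depend on the $z_k$ with $k\notin I$, define

$$S_I[\phi]f(z)=\sum_{\sigma\in\{1,-1\}^I}\ \prod_{j\in I}\frac{\phi(y_j)}{1-y_j^2}\prod_{\substack{j,k\in I\\ j<k}}v(y_jy_k)\ f(q^{\sigma/2}z),\qquad y_j=z_j^{\sigma_j}.$$

Only the variables indexed by $I$ are shifted. We use three operators of this form:

$$B_I=S_I[y],\qquad A_I=S_I[\phi_I],\qquad R=S_N[(1-ay)(1-by)],$$

where

$$\phi_I(y)=\frac{(1-ay)(1-by)(1-cy)(1-dy)}{q^{1/2}\,\hat a\,y}\prod_{k\notin I}v(yz_k)\,v(y/z_k).$$

For $I=N$ these are, up to constants, the operators of [R2]. The alternation argument in Lemma 2 and the substitution in Lemma 3 follow that paper.

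**Lemma 1.** $D_r=\sum_{|I|=r}A_IB_I$.

*Proof.* Compose the term $\sigma$ of $A_I$ with a term of $B_I$. Let $J\subset I$ be the set where their signs agree, and let $L=I\setminus J$. Put $\varepsilon=\sigma|_J$ and $\delta=\sigma|_L$. The total shift is $q^\varepsilon$.

With $y_j=z_j^{\sigma_j}$, the arguments in the shifted coefficient of $B_I$ are $q^{1/2}y_j$ for $j\in J$, and $(q^{1/2}y_j)^{-1}$ for $j\in L$. So an index $j\in I$ contributes

$$\pm\frac{\phi_I(y_j)}{1-y_j^2}\cdot\frac{q^{1/2}y_j}{1-qy_j^2}=\pm\, w(y_j)\prod_{k\notin I}v(y_jz_k)\,v(y_j/z_k),$$

with the minus sign exactly when $j\in L$. A pair $j,k\in I$ contributes $v(y_jy_k)$ times

- $v(qy_jy_k)$ if $j,k\in J$;
- $v(y_j/y_k)$ if $j\in J$ and $k\in L$;
- $v(1/(qy_jy_k))$ if $j,k\in L$.

The product is $(-1)^{|L|}V^+_{\varepsilon,N}V^-_{\delta,N\setminus J}$. Each pair $(\varepsilon,\delta)$ in (2) arises exactly once. ∎

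**Lemma 2.** *We have $D_rm_\lambda=E_{r,\lambda}m_\lambda+$ lower terms, and $Rm_\lambda=R_\lambda m_\lambda+$ lower terms, where*

$$R_\lambda=\prod_j(q^{\lambda_j}t^{n-j})^{-1/2}\,(1-ab\,q^{\lambda_j}t^{n-j}).$$

*Proof.* Let $\Pi_I=\prod_{j\in I}(z_j-z_j^{-1})\prod_{j<k\text{ in }I}([z_j]-[z_k])$. Suppose $f$ is $\mathcal W_I$-invariant and $\Pi_If$ is a Laurent polynomial. Then $\Pi_If$ is alternating, hence divisible by $\Pi_I$, so $f$ is itself a Laurent polynomial.

This applies first to $B_Im_\lambda$. With $\Pi_N$, it then applies to $\sum_IA_I(B_Im_\lambda)$ and to $Rm_\lambda$. So both are invariant Laurent polynomials.

To find their leading terms, expand all coefficients in powers of $z_2/z_1,\dots,z_n/z_{n-1},1/z_n$. Multiplication by any of these monomials lowers an exponent in the order $\le$. The leading term of $m_\lambda$ is $z^\lambda$.

For $j<k$, the series $v(y_jz_k^{\pm1})$ begins with $t^{\sigma_j/2}$. Put $n_j=\#\{k\in I:k>j\}$. The product over pairs in $S_I$ then begins with $\prod_jt^{\sigma_jn_j/2}$, and

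$$\frac{y_j}{1-y_j^2}=-\sigma_jz_j^{-1}+\cdots,\qquad\frac{\phi_I(y_j)}{1-y_j^2}=-\sigma_jz_j\,(q^{1/2}\hat a\,t^{n-j-n_j})^{\sigma_j}+\cdots.$$

The sums over $\sigma$ therefore factor. With $\beta_j=(q^{\lambda_j}t^{n_j})^{1/2}$ and $s_j=\hat at^{n-j}q^{\lambda_j}$, the series $A_IB_Im_\lambda$ begins with $z^\lambda$ times

$$\prod_{j\in I}\Big(\beta_j-\frac1{\beta_j}\Big)\Big(\frac{s_j}{\beta_j}-\frac{\beta_j}{s_j}\Big)=\prod_{j\in I}\big([s_j]-[\hat a\,t^{n-j-n_j}]\big).$$

By (1), the sum over $I$ is $E_{r,\lambda}$. In the same way, with $I=N$, the series $Rm_\lambda$ begins with $z^\lambda\prod_j(\beta_j^{-1}-ab\,\beta_j)$. ∎

A prime will denote the change of parameters

$$(a',b',c',d')=(q^{1/2}a,\ q^{1/2}b,\ q^{-1/2}c,\ q^{-1/2}d).$$

**Lemma 3.** *Let $t,a,b,c,d$ be nonzero and of modulus less than $1$, and let $f,g$ be invariant Laurent polynomials. Then $\langle D_rf,g\rangle=\langle f,D_rg\rangle$. If also $|c'|,|d'|<1$, then*
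$$\langle Rf,g\rangle=\big\langle f,\ S_N[(1-c'y)(1-d'y)]\,g\big\rangle'.$$

*Proof.* Let $\Delta_I$ be the AW weight in the variables $z_j$, $j\in I$, with $a=b=c=d=0$. Let $\int_I$ denote the Haar integral over the unit torus in these variables.

Suppose $\phi$ is holomorphic on $1\le|y|\le q^{-1/2}$, and put $\phi^*(y)=\phi(q^{-1/2}/y)$. We claim that for $\mathcal W_I$-invariant Laurent polynomials $f,g$,

$$\int_Ig\cdot S_I[\phi]f\cdot\Delta_I=\int_If\cdot S_I[\phi^*]g\cdot\Delta_I.\tag{4}$$

On each side all $\sigma$ contribute equally, so take $\sigma=(1,\dots,1)$. The left integrand is then a constant times $g(z)f(q^{\sigma/2}z)\prod_{j\in I}\phi(z_j)$ times

$$\prod_{j\in I}(qz_j^2,z_j^{-2})_\infty\prod_{j<k\text{ in }I}\frac{(qz_jz_k,\ 1/(z_jz_k),\ z_j/z_k,\ z_k/z_j)_\infty}{(tqz_jz_k,\ t/(z_jz_k),\ tz_j/z_k,\ tz_k/z_j)_\infty}.$$

This kernel is invariant under the substitution $z_j\mapsto q^{-1/2}/z_j$, made for all $j\in I$ at once. It has no poles when these $z_j$ have a common modulus in $[1,q^{-1/2}]$. Move to the common modulus $q^{-1/2}$ by Cauchy's theorem, and substitute. This proves (4).

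As a function of the variables indexed by $I$, the full weight is proportional to $\Delta_I\prod_{j\in I}\psi(z_j)\psi(1/z_j)$, where

$$\psi(y)=\frac1{(ay,by,cy,dy)_\infty}\prod_{k\notin I}\frac{(yz_k^{\pm1})_\infty}{(tyz_k^{\pm1})_\infty}$$

is holomorphic on $|y|\le1$. Factors invariant under $y\mapsto1/y$ can be moved into or out of $S_I[\,\cdot\,]$. So take

$$\phi(y)=\psi(y)\psi(1/y)\phi_I(y)\ \propto\ y^{-1}\psi(qy)\psi(1/y),\qquad\phi^*(y)\ \propto\ y\,\psi(q^{1/2}y)\psi(q^{1/2}/y).$$

Then (4), applied to $B_If$ and $g$, gives

$$\int_Ig\,(A_IB_If)\,\Delta\ \propto\ \int_I(B_If)(B_Ig)\,\Delta_I\prod_{j\in I}\psi(q^{1/2}z_j)\psi(q^{1/2}/z_j),$$

with a proportionality factor independent of $f$ and $g$. The right side is symmetric in $f$ and $g$. Integrating over the other variables and summing over $I$ proves the first assertion.

For the second, use (4) with $I=N$ and

$$\phi=\frac1{(qay,qby,cy,dy,\frac ay,\frac by,\frac cy,\frac dy)_\infty},\qquad\phi^*=\frac1{(a'y,b'y,qc'y,qd'y,\frac{a'}y,\frac{b'}y,\frac{c'}y,\frac{d'}y)_\infty}.\qquad∎$$

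**Proof of (A) and (B).** Take generic admissible parameters. By Lemmas 2 and 3, $D_rp_\lambda$ equals $E_{r,\lambda}m_\lambda$ plus lower terms, and is orthogonal to every $m_\mu$ with $\mu<\lambda$. This gives (A). The eigenvalues $E_{1,\lambda}$ of the symmetric operator $D_1$ are distinct, which gives (B). ∎

For small positive generic parameters, the same argument gives Rains's contiguous relation

$$R\,p'_\lambda=R_\lambda\,p_\lambda.\tag{5}$$

## 4. The AW recurrences and norms

We now work over the field

$$\mathbb F=\mathbb Q(q^{1/2},\ t^{1/2},\ ac,\ ad,\ a,\ \hat a),$$

regarding the six listed generators as independent variables, with $b=q\hat a^2/(acd)$. In these coordinates:

- the hat is the automorphism exchanging $a$ and $\hat a$;
- the prime is the automorphism $a\mapsto q^{1/2}a$;
- self-duality is the specialization $a=\hat a$.

The polynomial $p_\lambda$ is the unique eigenfunction of $D_1$ of the form $m_\lambda+$ lower terms. Its coefficients therefore lie in $\mathbb F$. Their denominators are products of monomials and differences $E_{1,\lambda}-E_{1,\mu}$.

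A generic parameter point embeds $\mathbb F$ in $\mathbb C$. Hence (A) and (5) hold over $\mathbb F$, and every identity over $\mathbb F$ holds at every generic point.

**Lemma 4.** *The scalar $u_\lambda=P_\lambda(\zeta_0)=p_\lambda(\zeta_0)/\hat G^+_\lambda$ does not depend on the variable $a$.*

*Proof.* Evaluate (5) at $\zeta_0$. If $\sigma\ne(1,\dots,1)$, let $j$ be the last index with $\sigma_j=-1$. The term $\sigma$ of $R$ contains the factor $1-a/z_n=0$ if $j=n$, and the factor $v(z_{j+1}/z_j)=v(1/t)=0$ otherwise.

So only one term survives, and the case $\lambda=0$ shows that its coefficient is $R_0$. Thus
$$\big(p_\lambda(\zeta_0)\big)'=\frac{R_\lambda}{R_0}\,p_\lambda(\zeta_0).$$

Up to a factor independent of $a$, the product $\hat G^+_\lambda$ equals
$$a^{-|\lambda|}\prod_j\prod_{l=0}^{\lambda_j-1}(1-ab\,t^{n-j}q^l).$$
Since $a'b'=qab$, the prime multiplies this by $R_\lambda/R_0$ as well. So $u_\lambda$ is a rational function of $a$ invariant under $a\mapsto q^{1/2}a$. It is therefore independent of $a$. ∎

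The next lemma contains the two standard ingredients of Koornwinder's induction [M, VI.6], [D2].

**Lemma 5.**

1. *For $\mu\in\Lambda$, the value $C_{r,\varepsilon}(\zeta_\mu)$ is finite. It is zero if $\mu+\varepsilon\notin\Lambda$, and nonzero if $\varepsilon=\omega_r$.*
2. *For every finite $M\subset\Lambda$, the determinant $\det(m_\kappa(\zeta_\mu))_{\kappa,\mu\in M}$ is a nonzero function of $q,t,a$.*

*Proof.* (1) Each denominator factor is a monomial, or is $1$ minus a monomial that involves $a$ or $t$. The numerator factors for $\varepsilon=\omega_r$ are likewise nonzero. If $\mu+\varepsilon\notin\Lambda$, one of three cases occurs.

- $\mu_n=0$ and $\varepsilon_n=-1$. Then $V^+_{\varepsilon,N}$ contains $w(1/z_n)=w(1/a)=0$.
- $\mu_j=\mu_{j+1}$ and $\varepsilon_j<\varepsilon_{j+1}$. Then it contains $v(z_{j+1}/z_j)=v(1/t)=0$.
- $\mu_j=\mu_{j+1}+1$ and $(\varepsilon_j,\varepsilon_{j+1})=(-1,1)$. Then it contains $v(qz_{j+1}/z_j)=v(1/t)=0$.

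(2) The entry $m_\kappa(\zeta_\mu)$ has degree exactly $\kappa\cdot\mu$ in $q$. For a permutation $\pi\ne1$ of $M$,
$$\sum_\mu(\mu\cdot\mu-\mu\cdot\pi\mu)=\tfrac12\sum_\mu\|\mu-\pi\mu\|^2>0.$$
So the diagonal term of the determinant has strictly the highest degree. ∎

By part 1, equation (A) at the point $\zeta_\kappa$ reads

$$\hat F_r(\hat\zeta_\lambda)\,P_\lambda(\zeta_\kappa)=\sum_{\kappa+\varepsilon\in\Lambda}C_{r,\varepsilon}(\zeta_\kappa)\,P_\lambda(\zeta_{\kappa+\varepsilon}).\tag{6}$$

Every $\varepsilon$ here satisfies $\varepsilon\le\omega_r$. We can therefore define invariant Laurent polynomials $Q_\mu$ recursively. Put $Q_0=1$. If $\mu$ has $r\ge1$ nonzero parts, put $\kappa=\mu-\omega_r$ and solve for $Q_\mu$ in

$$\hat F_r\,Q_\kappa=\sum_{\kappa+\varepsilon\in\Lambda}C_{r,\varepsilon}(\zeta_\kappa)\,Q_{\kappa+\varepsilon}.$$

Since $\hat F_r=m_{\omega_r}+$ lower terms, induction on $\mu$ using (3) and (6) gives

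$$Q_\mu=m_\mu/G^+_\mu+\text{lower terms},\qquad P_\lambda(\zeta_\mu)=u_\lambda\,Q_\mu(\hat\zeta_\lambda)\quad(\lambda,\mu\in\Lambda).\tag{7}$$

**Proposition 6.** *For all $\lambda$, we have $u_\lambda=1$ and $P_\lambda=\hat Q_\lambda$. Hence, by (7),*
$$P_\lambda(\zeta_\mu)=\hat P_\mu(\hat\zeta_\lambda).\tag{8}$$

*Proof.* Assume the two assertions, and hence their hatted versions, for all $\mu<\lambda$. By (7),

$$f:=P_\lambda-u_\lambda\hat Q_\lambda=\frac{1-u_\lambda}{\hat G^+_\lambda}\,m_\lambda+\text{lower terms}.$$

For $\mu<\lambda$, apply (7), the induction hypothesis, and the hatted version of (7):

$$P_\lambda(\zeta_\mu)=u_\lambda Q_\mu(\hat\zeta_\lambda)=u_\lambda\hat P_\mu(\hat\zeta_\lambda)=u_\lambda\hat Q_\lambda(\zeta_\mu).$$

Thus $f(\zeta_\mu)=0$ for all $\mu<\lambda$.

Now specialize to $a=\hat a$. This is allowed because we have divided only by monomials, eigenvalue differences, and the nonzero factors in Lemma 5(1) and their hats. None of these vanishes identically on $a=\hat a$.

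After specialization the hats disappear, so (7) with $\mu=\lambda$ gives $f(\zeta_\lambda)=0$ as well. By Lemma 5(2), the specialized $f$ is zero. Hence $u_\lambda=1$ when $a=\hat a$, and by Lemma 4, $u_\lambda=1$ identically.

So over $\mathbb F$ the polynomial $f$ is a combination of the $m_\mu$ with $\mu<\lambda$, and it vanishes at the corresponding points $\zeta_\mu$. Lemma 5(2) gives $f=0$. ∎

**Proof of (C) and (D).** This last step is as in [D2]. The hatted version of (6), with indices renamed, is

$$F_r(\zeta_\mu)\,\hat P_\mu(\hat\zeta_\lambda)=\sum_{\lambda+\varepsilon\in\Lambda}\hat C_{r,\varepsilon}(\hat\zeta_\lambda)\,\hat P_\mu(\hat\zeta_{\lambda+\varepsilon}).$$

By (8), this says that (C) holds at every point $\zeta_\mu$. By Lemma 5(2), it holds identically.

Now expand both sides of $\langle F_rP_\lambda,P_{\lambda+\omega_r}\rangle=\langle P_\lambda,F_rP_{\lambda+\omega_r}\rangle$ using (B) and (C):

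$$\hat C_{r,\omega_r}(\hat\zeta_\lambda)\,\langle P_{\lambda+\omega_r},P_{\lambda+\omega_r}\rangle=\hat C_{r,-\omega_r}(\hat\zeta_{\lambda+\omega_r})\,\langle P_\lambda,P_\lambda\rangle.$$

The $\omega_r$ generate $\Lambda$, so (3) gives $\langle P_\lambda,P_\lambda\rangle/\langle1,1\rangle=\hat G^-_\lambda/\hat G^+_\lambda$. This is (D). ∎

## 5. The other three families

Fix generic admissible parameters for W, cH or Jac, so in particular $\nu>0$. Put $q=e^{-h}$, $t=q^\nu$ and $\hat a=q^{\hat\nu_0}$. Make the following substitutions and let $h\downarrow0$.

| | $z_j$ | $(a,b,c,d)$ | $\xi_j$ | $\theta$ |
|---|---|---|---|---|
| W | $e^{ihx_j}$ | $(q^{\nu_0},q^{\nu_1},q^{\nu_2},q^{\nu_3})$ | $(2-[z_j])/h^2$ | $h^2$ |
| cH | $-ie^{ihx_j}$ | $(-iq^{\nu_0},-iq^{\nu_1},iq^{\nu_2},iq^{\nu_3})$ | $[z_j]/(2h)$ | $2ih$ |
| Jac | $e^{i\alpha x_j}$ | $(q^{g_0},-q^{g_1},q^{g_2},-q^{g_3})$ | $[z_j]$ | $4$ |

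Here the $g_s$ are positive, with $g_0+g_2=\nu_0+\frac12$ and $g_1+g_3=\nu_1+\frac12$. These are the substitutions of [D3], and they give admissible AW parameters. From now on, AW objects carry a superscript.

Let $m^h_\lambda$ be the monomial symmetric polynomial in the $\xi_j$. Then $m^h_\lambda\to m_\lambda$. Since $[z_j]=(\theta/\gamma)\xi_j+\text{const}$,

$$p^h_\lambda:=(\gamma/\theta)^{|\lambda|}\,p^{\rm AW}_\lambda=m^h_\lambda+\text{lower terms in the }m^h_\mu.$$

### Step 1: the coefficients converge

From $1-q^y\sim hy$ we get $v^{\rm AW}(q^y)\to\hat v(y)$ and $\theta^{-1}\hat w^{\rm AW}(q^y)\to\hat w(y)$. Counting the factors $\hat w$, and using the product form in (1), gives

$$\frac{\hat C^{\rm AW}_{r,\varepsilon}(\hat\zeta_\lambda)}{\theta^r}\to\hat C_{r,\varepsilon}(\hat\zeta_\lambda),\quad\frac{\hat G^{\pm,\rm AW}_\lambda}{\theta^{|\lambda|}}\to\hat G^\pm_\lambda,\quad\frac{F^{\rm AW}_r}{\theta^r}\to F_r,\quad\frac{E^{\rm AW}_{r,\lambda}}{h^{2r}}\to E_{r,\lambda}.\tag{9}$$

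### Step 2: the operators converge

We claim that at generic points $x$,

$$h^{-2r}D^{\rm AW}_r\,m^h_\lambda\to D_r\,m_\lambda.\tag{10}$$

For W and cH, multiplying $z_j$ by $q$ shifts $x_j$ by $i$. The factors $v^{\rm AW}$ and $h^{-2}w^{\rm AW}$ tend to those specified in §2, and (10) follows.

For Jac we must show that the limit exists and has the stated principal part. The term $\sigma$ of $A_I$ or $B_I$ is $\prod_{j\in I}\sigma_j(z_j^{-1}-z_j)^{\pm1}$, with exponent $+1$ for $A_I$ and $-1$ for $B_I$, times factors of three kinds:

- functions of the form $1+O(h)$ that depend on a single sign $\sigma_j$;
- factors $v(y_jy_k)=\cosh\frac{h\nu}2+\frac{1+y_jy_k}{1-y_jy_k}\sinh\frac{h\nu}2$, where the fraction is odd in $(\sigma_j,\sigma_k)$ and so is a linear form in these two signs;
- shifts $\cos\frac{h\partial_j}{2\alpha}+i\sigma_j\sin\frac{h\partial_j}{2\alpha}$.

In each factor, every occurrence of a sign comes with a power of $h$. The sum over $\sigma$ against $\prod_j\sigma_j$ keeps only terms in which all $r$ signs occur. Hence $A_I$ and $B_I$ are $O(h^r)$.

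Their coefficients of $h^r$ are differential operators with principal parts $\prod_{j\in I}(z_j^{-1}-z_j)^{\pm1}\,i\partial_j/\alpha$. Lemma 1 now gives the claim.

### Step 3: the identity $\langle D_1f,1\rangle=0$

Let $f$ be a combination of the $m_\lambda$. For AW the identity follows from Lemma 3, since $D_11=0$.

For W and cH, fix $j$ and group the gamma factors as $\Delta=\Psi_+(ix_j)\Psi_-(-ix_j)$, with $\Psi_\pm$ holomorphic on the closed right half-plane. By $\Gamma(y+1)=y\Gamma(y)$,

$$\Delta\sum_\pm C_{1,\pm e_j}(x)\big(f(x\pm ie_j)-f(x)\big)=\Theta(x_j)-\Theta(x_j-i),$$

where $\Theta(x_j)=\Psi_+(ix_j)\,\Psi_-(1-ix_j)\,\big(f(x+ie_j)-f(x)\big)$.

The function $\Theta$ is holomorphic for $-1\le\operatorname{Im}x_j\le0$, and it decays exponentially in all variables by Stirling's formula. So the difference integrates to zero by Cauchy's theorem. Summing over $j$ gives the identity.

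For Jac, expansion to first order gives $C^{\rm AW}_{1,\pm e_j}=1\pm\frac{ih}{2\alpha}\,\partial_j\log\Delta+O(h^2)$. Therefore

$$\Delta\,D_1f=-\alpha^{-2}\sum_j\partial_j(\Delta\,\partial_jf).$$

Now $\partial_jf$ is divisible by $\sin\alpha x_j$, and $\nu$, $2\nu_0+1$, $2\nu_1+1$ are positive. So each summand is integrable, and $\Delta\,\partial_jf$ is periodic and absolutely continuous in $x_j$. The integral is again zero.

### Step 4: the inner products converge

By Lemma 2,
$$h^{-2}D^{\rm AW}_1m^h_\lambda=\sum_{\mu\le\lambda}d_{\lambda\mu}(h)\,m^h_\mu.$$
Evaluate (10) at finitely many generic points on which the $m_\mu$, $\mu\le\lambda$, are linearly independent. This shows that each $d_{\lambda\mu}(h)$ has a limit $d_{\lambda\mu}(0)$, and that $D_1m_\lambda=\sum_{\mu\le\lambda} d_{\lambda\mu}(0)m_\mu$. Since $2\rho_j>-1$,

$$d_{\lambda\lambda}(0)=\sum_j\lambda_j(\lambda_j+2\rho_j)>0\qquad(\lambda\ne0).$$

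Let $M_\mu(h)=\langle m^h_\mu,1\rangle^{\rm AW}/\langle1,1\rangle^{\rm AW}$ and $M_\mu(0)=\langle m_\mu,1\rangle/\langle1,1\rangle$. By Step 3, both for $h>0$ and for $h=0$,

$$M_0(h)=1,\qquad\sum_{\mu\le\lambda}d_{\lambda\mu}(h)\,M_\mu(h)=0.$$

Induction on $\lambda$ gives $M_\lambda(h)\to M_\lambda(0)$.

The expansion of $m^h_\lambda m^h_\mu$ in the $m^h_\kappa$ does not depend on $h$. So the normalized Gram matrices converge to the positive definite Gram matrices of the limiting weight. It follows that the coefficients of $p^h_\lambda$ converge to those of $p_\lambda$, and that

$$\frac{\langle p^h_\lambda,p^h_\mu\rangle^{\rm AW}}{\langle1,1\rangle^{\rm AW}}\to\frac{\langle p_\lambda,p_\mu\rangle}{\langle1,1\rangle}.$$

By (9), also $P^{\rm AW}_\lambda\to P_\lambda$.

### Conclusion

Write the AW identities (A), (B) and (D) in terms of $p^h_\lambda$. Divide (A) by $h^{2r}$ and (C) by $\theta^r$, and let $h\downarrow0$. By (9), (10) and Step 4, the limits are (A)–(D) for the Wilson, continuous Hahn and Jacobi polynomials. This proves the theorem. ∎
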